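\documentclass[epjST]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gravitating Dirac fermions in generic 2+1 spacetimes from positive tunnelings on the honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
I show that the Dirac equation in any 2+1 metric with bounded coefficients, time dependent and arbitrarily far from flat, is the continuum limit of a honeycomb (or brickwall) lattice with real and positive nearest-neighbor tunnelings. First, I prove that slowly varying tunnelings cannot achieve this, because they only reach metrics whose spatial conformal structure is constant in time. Then, I remove the obstruction by modulating the tunnelings periodically from row to row, in a way that deforms the Dirac cones and leaves the Dirac points fixed. The Berry connection of the modulation reproduces the spin connection, no spurious gauge field survives, and the error in the dynamics is of the order of the lattice spacing. For a metric of anisotropy $\kappa$, a period of fewer than $11\kappa$ rows is enough, and this linear growth is optimal for row modulations. For $\kappa<2$ six sites per cell are enough, and no smaller cell can simulate a rotating shear.
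}
\maketitle

\section{Introduction}

Fermionic atoms in a half-filled honeycomb or brickwall optical lattice behave as two flavors of Dirac particles, with a velocity set by the tunneling rates \cite{Tarruell}. Making these rates inhomogeneous is therefore a natural way of placing a quantum field in a curved spacetime. Boada {\it et al.} \cite{Boada} encoded in this way the optical metrics
\begin{equation}
ds^2=-J(x,y)^2dt^2+dx^2+dy^2 \label{optical}
\end{equation}
on a square lattice, and their scheme led to a proposal for observing the Unruh effect \cite{Unruh}. Celi \cite{Celi} extended the construction to the honeycomb, brickwall and $\pi$-flux lattices. His honeycomb tunnelings are complex in general, real when $J$ depends on $x$ only, and real and isotropic for Rindler spacetime. More general metrics have been reached with richer ingredients, such as matrix-valued tunnelings \cite{Minar} or quantum walks with spacetime-dependent coins \cite{Arrighi}.

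What can be done with ordinary positive tunnelings has been studied mostly for strained graphene \cite{deJuan,Yang}. Three tunnelings per cell match the three components of a spatial metric, and their fluctuations have been proposed as gravitational degrees of freedom \cite{Pachos}. However, the tunnelings also move the Dirac points. Roberts and Wiseman \cite{RW1,RW2} showed that the resulting gauge field, of the order of the inverse lattice spacing, generically invalidates the curved-space Dirac description. They also found, by a gradient expansion, a fine tuning that restores it for static metrics. A recent microlocal derivation of effective operators \cite{Fillion} deals with static deformations as well. To my knowledge, no model with positive nearest-neighbor tunnelings has been shown to reproduce a generic time-dependent metric.

In this paper I construct such a model. After fixing the notation in Sect.~\ref{s:setup}, I prove in Sect.~\ref{s:nogo} that no fine tuning of slowly varying tunnelings can follow a light cone that changes shape in time. In Sect.~\ref{s:cone} I show that a periodic modulation of the rows controls the shape of the cone over any prescribed range, at fixed Dirac points. Sect.~\ref{s:main} contains the main result, Theorem~\ref{t:main}, which gives the tunnelings for a generic metric and an error bound. In Sect.~\ref{s:lower} I show that the period is optimal up to a constant, and in Sect.~\ref{s:examples} I work out two examples.

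Some of the ingredients are known. Superlattices have long been used to make Dirac cones anisotropic \cite{Park}. The weights of Sect.~\ref{s:main} are, up to a rescaling of the sites, isoradial weights of the dimer model \cite{Kenyon,KO}, and the existence of at most two Dirac points is a special case of \cite{KOS}. The two-scale expansion of Sect.~\ref{s:nogo} is a standard method \cite{Allaire,FW}. The proofs below do not rely on the results of these papers.

A word on the scope. The fermions are free and come in two flavors, as in \cite{Celi}. The time interval is finite and the lapse is bounded below, so a horizon must be described in a slicing that is regular on it.

\section{The Dirac Hamiltonian and the striped honeycomb lattice}\label{s:setup}

\subsection{The continuous Hamiltonian}

Let me work on $[0,T]\times\mathbb R^2$, and call a function {\it smooth} if it is bounded together with all its derivatives. I consider the metrics
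\begin{equation}
ds^2=-N^2dt^2+g_{\mu\nu}\,dx^\mu dx^\nu,\qquad \mu,\nu=1,2, \label{metric}
\end{equation}
with $N(t,x)$ and $g(t,x)$ smooth and uniformly positive. A smooth shift vector $N^\mu$ is also covered, since coordinates carried by the flow $\dot x^\mu=-N^\mu$ bring the metric to this form. In fact, every globally hyperbolic spacetime splits as in \eqref{metric} \cite{BS}.

Write $p_\mu=-i\partial_\mu$ and parametrize the light cone as
\begin{equation}
N^2g^{\mu\nu}p_\mu p_\nu=v^2\,|p_1-\tau p_2|^2,\qquad v>0,\quad \im\tau>0 .
\end{equation}
The modulus $\tau$ is the conformal structure of $g$, and it takes values in the hyperbolic plane. Its distance from $i$ is half the logarithm of the ratio of the eigenvalues of $g$. Linear changes of $x$ act on $\tau$ by isometries, and do so transitively. I define the {\it anisotropy} $\kappa\ge1$ as the smallest number such that all values of $\tau$ lie in a closed hyperbolic disc of radius $\frac12\log\kappa$. It is finite, being at most the supremum of the eigenvalue ratio of $g$.

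For the rescaled spinor $\psi=(\det g)^{1/4}\Psi$ of mass $m$, the Dirac equation is $i\partial_t\psi=\mathcal H\psi$ with
\begin{equation}
\begin{gathered}
\mathcal H=\begin{pmatrix}0&\mathcal D\\ \mathcal D^\dagger&0\end{pmatrix}+(\Omega+Nm)\,\sigma_3,\\
\mathcal D=\tfrac12\{v,p_1\}-\tfrac12\{v\tau,p_2\},\qquad
\Omega=\frac{\partial_t\re\tau}{4\im\tau}.
\end{gathered}\label{dirac}
\end{equation}
The sign of $\Omega$ will matter, so let me derive it. The spin connection enters the symmetrized Dirac action only through its totally antisymmetric part. For a coframe $(N\,dt,\mathsf e^1,\mathsf e^2)$ this part vanishes when $\re(\bar{\mathsf e}\wedge\partial_t\mathsf e)=0$, where $\mathsf e=\mathsf e^1+i\mathsf e^2$. Take
\[
\mathsf e=e^{i\alpha}\frac{iN}{v\im\tau}\,(\bar\tau\,dx^1+dx^2).
\]
The condition becomes $2\im\tau\,\partial_t\alpha=-\partial_t\re\tau$. In this frame there is no $\Omega$, and the kinetic operator is $e^{-i\alpha/2}\mathcal De^{-i\alpha/2}$. Multiplying the spinor by $e^{i\alpha\sigma_3/2}$ gives \eqref{dirac}, with $\Omega=-\partial_t\alpha/2$.

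\subsection{The lattice and its Dirac cones}

I label the cells of the honeycomb lattice by ${\bf r}=(j,l)\in\mathbb Z^2$ and assign to them the coordinates $x=\eps{\bf r}$, with $0<\eps\le1$. With ${\bf d}_0=0$, ${\bf d}_1=(1,0)$ and ${\bf d}_2=(0,1)$, the Hamiltonian is
\begin{equation}
H=\frac1\eps\sum_{\bf r}\sum_{s=0}^2J_{s,\bf r}\big(a^\dagger_{\bf r}b_{{\bf r}+{\bf d}_s}+{\rm H.c.}\big)+\sum_{\bf r}M(t,\eps{\bf r})\big(a^\dagger_{\bf r}a_{\bf r}-b^\dagger_{\bf r}b_{\bf r}\big).\label{lattice}
\end{equation}
Row $j$ is a zigzag chain made of the links $s=0,2$, and the links $s=1$ join it to the next row. I call \eqref{lattice} a {\it model of period $n$} if
\begin{equation}
J_{s,\bf r}=\big(\mathcal J_{s,j}\,e^{\eps q_{s,j}}\big)\big(t,\eps({\bf r}+{\bf d}_s/2)\big),\label{striped}
\end{equation}
where $\mathcal J_{s,j}$, $q_{s,j}$ and $M$ are real and smooth, the $\mathcal J_{s,j}$ are uniformly positive, and the dependence on $j$ has period $n$. Slowly varying tunnelings are the case $n=1$. I write $\av\cdot$ for the average over a period, and I use $\av{\bar aa'}+\av{\bar bb'}$ as the scalar product on $\mathbb C^{2n}$.

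At frozen $(t,x)$ the Bloch matrix is $h(k)=\left(\begin{smallmatrix}0&D\\D^\dagger&0\end{smallmatrix}\right)$, with
\begin{equation}
(Db)_j=\mathcal J_{1,j}e^{ik_1}b_{j+1}+f_jb_j,\qquad f_j=\mathcal J_{0,j}+\mathcal J_{2,j}e^{ik_2}.
\end{equation}
The equation $Db=0$ is a first-order recursion. It has a nonzero periodic solution, unique up to scale, exactly when
\begin{equation}
\prod_j(-f_j)=e^{ink_1}\prod_j\mathcal J_{1,j}.\label{zero}
\end{equation}
Since $|f_j|$ increases strictly with $\cos k_2$, there are at most two solutions $\pm K$ in the Brillouin zone, where $k_1$ is defined modulo $2\pi/n$.

Let $u^b$ and $u^a$ be normalized null vectors of $D$ and $D^\dagger$ at $K$. The two null equations imply that
\begin{equation}
c=\bar u^a_j\,\mathcal J_{1,j}e^{iK_1}u^b_{j+1}=-\bar u^a_j\,f_j\,u^b_j\label{current}
\end{equation}
is nonzero and independent of $j$. Hence the matrix element of $p\cdot\nabla_kD$ between them is
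\begin{equation}
ic\,(p_1-\tau_{\rm lat}\,p_2),\qquad \tau_{\rm lat}=\av\zeta,\qquad \zeta_j=\mathcal J_{2,j}e^{iK_2}/f_j.\label{cone}
\end{equation}
If $K_2\in\pi\mathbb Z$, then $\tau_{\rm lat}$ is real and the cone is degenerate. Otherwise, exchanging $K$ and $-K$ if needed, I set $K_2=\varphi\in(0,\pi)$ and
\[
\vartheta_j=\arg f_j\in(0,\varphi),\qquad \chi_j=\varphi-2\vartheta_j\in(-\varphi,\varphi).
\]
The law of sines gives
\begin{equation}
\zeta_j=\frac{\sin\vartheta_j}{\sin\varphi}\,e^{i(\varphi-\vartheta_j)}=\frac12+i\,\frac{e^{i\chi_j}-\cos\varphi}{2\sin\varphi}.\label{zeta}
\end{equation}
Together with \eqref{zero}, this expresses both the position and the shape of the cone through the angles:
\begin{equation}
\begin{gathered}
K=\Big(\pi+\frac{\varphi-\av\chi}2,\ \varphi\Big),\qquad \tau_{\rm lat}=\frac12+\frac{iZ}{2n\sin\varphi},\\
Z=\sum_j\big(e^{i\chi_j}-\cos\varphi\big).
\end{gathered}\label{key}
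\end{equation}
The position depends on the average of $\chi_j$, and the shape on the average of $e^{i\chi_j}$. For $n>1$ these two averages can be varied separately.

\section{Slowly varying tunnelings cannot shear the light cone}\label{s:nogo}

Let me first establish the continuum limit of any model of period $n$. Let $S(t,x)$ be a real phase with smooth first derivatives. Let $U(t,x)$ be a smooth $2n\times2$ matrix such that
\begin{equation}
U^\dagger U=1,\qquad h(t,x,\nabla S)\,U=0 .\label{carrier}
\end{equation}
The second condition places the excitations at the Fermi level of the half-filled lattice. A spinor is encoded in the one-particle wave function
\begin{equation}
(I_t\psi)_{\bf r}=\eps\,e^{iS(t,\eps{\bf r})/\eps}\,(U\psi)_j(t,\eps{\bf r}),\label{encode}
\end{equation}
whose two entries are the amplitudes on $a_{\bf r}$ and $b_{\bf r}$. The Sobolev inequality, applied in each cell, gives
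\begin{equation}
\eps^2\sum_{\bf r}|F(\eps{\bf r})|^2\le C\|F\|^2_{H^2}.\label{sample}
\end{equation}
By Riemann sums and density, $(I_t\psi,I_t\psi')\to(\psi,\psi')_{L^2}$ as $\eps\to0$ for $\psi,\psi'\in H^2$. I denote by $\mathcal U(t)$ the one-particle propagator of \eqref{lattice}.

\begin{lemma}\label{l:limit}
Suppose that $\partial_tS=0$. Let $h'$ be the matrix $h$ with $\mathcal J_{s,j}$ replaced by $q_{s,j}\mathcal J_{s,j}$, and define, at $k=\nabla S(x)$,
\[
h_1=\tfrac12\{\partial_{k_\mu}h,p_\mu\}+h'+M\sigma_3,\qquad
\mathcal H_{\rm eff}=U^\dagger h_1U-iU^\dagger\partial_tU .
\]
Then the solutions of $i\partial_t\psi=\mathcal H_{\rm eff}\psi$ satisfy, with $C$ independent of $\eps$ and $\psi$,
\begin{equation}
\sup_{0\le t\le T}\big\|\mathcal U(t)I_0\psi(0)-I_t\psi(t)\big\|\le C\eps\,\|\psi(0)\|_{H^4}.\label{error}
\end{equation}
\end{lemma}

\begin{proof}
Consider wave functions $\eps e^{iS/\eps}F_j(t,x)$ sampled at $x=\eps{\bf r}$, with $F\in\mathbb C^{2n}$. For a link ${\bf d}$, the phase difference $[S(x+\eps{\bf d})-S(x)]/\eps$ equals ${\bf d}\cdot\nabla S(x+\eps{\bf d}/2)+O(\eps^2)$. Setting $w=\mathcal Je^{i{\bf d}\cdot\nabla S}$, the link therefore acts on $F$ as
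\[
\eps^{-1}w+\tfrac12\{w,{\bf d}\cdot\nabla\}+qw+O(\eps).
\]
Summing over the links and using Taylor's formula with integral remainder, $H$ acts on $F$ as
\[
\eps^{-1}h+h_1+\eps R=\eps^{-1}h+R',
\]
where $R:H^4\to H^2$ and $R':H^3\to H^2$ are bounded uniformly in $\eps$ and $t$.

The operator $\mathcal H_{\rm eff}$ is symmetric and of first order, with smooth coefficients. The energy estimate for symmetric hyperbolic systems thus gives $\|\psi(t)\|_{H^4}\le C\|\psi(0)\|_{H^4}$.

Set $G=(i\partial_t-h_1)U\psi$. The effective equation says that $U^\dagger G=0$. The kernel of $h$ has dimension exactly two whenever it is nontrivial, and the $\mathcal J_{s,j}$ range in a compact set of positive values. Hence $h+UU^\dagger$ has a smooth inverse, and $F'=(h+UU^\dagger)^{-1}G$ solves $hF'=G$. Eliminating $\partial_t\psi$ with the effective equation, one finds
\[
\|F'\|_{H^3}+\|\partial_tF'\|_{H^2}\le C\|\psi\|_{H^4}.
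\]
For $F=U\psi+\eps F'$, the terms of order $\eps^{-1}$ and $\eps^0$ in the Schr\"odinger equation cancel. What is left is $\eps(i\partial_tF'-R'F'-RU\psi)$, whose $H^2$ norm is at most $C\eps\|\psi(0)\|_{H^4}$. Now \eqref{sample}, Duhamel's formula and the unitarity of $\mathcal U$ give \eqref{error}. \qed
\end{proof}

I say that a model {\it simulates} the metric \eqref{metric} if, for some $S$ and $U$ obeying \eqref{carrier}, the left-hand side of \eqref{error} tends to zero for every solution of \eqref{dirac} with $C_c^\infty$ initial data. Any time-independent choice of spatial coordinates is allowed, and $S$ may depend on time.

\begin{proposition}\label{p:pin}
If a model of period $n$ simulates the metric \eqref{metric}, then at each point $x$ the quantities $\varphi$ and $\av\chi$ are constant in time, and $\tau=\tau_{\rm lat}$. In particular, $n=1$ requires $\partial_t\tau=0$.
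\end{proposition}

\begin{proof}
Take a test spinor $\phi\in C_c^\infty((0,T)\times\mathbb R^2)$. By \eqref{carrier},
\[
\eps(i\partial_t-H)I_t\phi=-I_t(\phi\,\partial_tS)+O(\eps).
\]
The scalar product of the left-hand side with an exact lattice solution integrates to zero over time. Letting $\eps\to0$ gives $\int\partial_tS\,\phi^\dagger\psi\,dt\,d^2x=0$ for every $\phi$ and every solution $\psi$. The value of $\psi$ at any given point is arbitrary, so $\partial_tS=0$.

Lemma~\ref{l:limit} now applies. Since $I_t$ is asymptotically isometric, $\mathcal H$ and $\mathcal H_{\rm eff}$ have the same solutions, and so they coincide. By \eqref{cone}, the determinants of their principal symbols give
\[
v^2|p_1-\tau p_2|^2=|c|^2|p_1-\tau_{\rm lat}p_2|^2 .
\]
Thus the cone is nondegenerate and $\tau=\tau_{\rm lat}$. Finally, $K=\pm\nabla S$ is constant in time. By \eqref{key} this fixes $\varphi$, and it fixes $\av\chi$ modulo $4\pi/n$. The latter is then constant by continuity. For $n=1$ these two numbers determine $\tau_{\rm lat}$. \qed
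\end{proof}

This is the time-dependent counterpart of the obstruction in \cite{RW1}, with the difference that now no fine tuning can cure it. Changing the time slicing does not help either. If $\partial_t\tau=0$, the metric written in isothermal coordinates contains only two free functions. The 9-jets of such metrics, in arbitrary coordinates, depend on at most $2\binom{12}3+3\binom{13}3=1298$ parameters. They form a set of measure zero in the space of all 9-jets of metrics, which has dimension $6\binom{12}3=1320$.

\section{Shaping the Dirac cones at fixed Dirac points}\label{s:cone}

By \eqref{key}, I need angles with vanishing sum such that $Z$ sweeps a large hyperbolic disc of the half-plane $\re Z>0$. The disc with Euclidean diameter $[X_0,\kappa X_0]$ has hyperbolic radius $\frac12\log\kappa$. It is convenient to allow at first any $|\chi_j|<\pi$, and to work with
\[
W=\sum_j(1+e^{i\chi_j})=Z+n(1+\cos\varphi).
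\]
I use three kinds of blocks of rows.

{\it Triples.} For complex $|\eta|<1$, consider the equation
\begin{equation}
\sin(3\chi/2)=\im\big(\eta\,e^{i\chi/2}\big).\label{triple}
\end{equation}
At $\chi=-\pi,-\pi/3,\pi/3,\pi$ its left-hand side takes the values $1,-1,1,-1$. So there is a solution in each of the three intervals between these points. The numbers $e^{i\chi}$ are then the three simple roots of $z^3-\eta z^2+\bar\eta z-1$, and they depend smoothly on $\eta$. Their sum is $\eta$ and their product is $1$. The sum of the three angles is thus a multiple of $2\pi$ lying in $(-\pi,\pi)$, so it is zero. A triple contributes $3+\eta$ to $W$.

With a single triple, $W$ covers the open disc with diameter $(2,4)$. Larger discs require two more blocks.

{\it Pairs.} Each $z$ with $|z-\frac12|<\frac12$ can be written uniquely and smoothly as $z=e^{i\beta}\cos\delta$ with $|\beta|<\delta<\pi/2$. Take $L$ pairs of rows with angles $\beta\pm(\pi-\delta)$, which lie in $(-\pi,\pi)$. They contribute $2L(1-z)$ to $W$. Their angles add up to $2L\beta\in(-L\pi,L\pi)$.

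{\it A kink.} To cancel this sum, take $L$ further rows with angles
\[
2\arctan\sinh(y-6\ell),\qquad \ell=1,\dots,L .
\]
Their sum has positive derivative in $y$ and ranges over $(-L\pi,L\pi)$. Hence there is a unique $y$, smooth in $z$, for which it equals $-2L\beta$.

Call $W'$ the contribution of the kink to $W$. Each of its terms lies on the unit circle centered at $1$, and the $\ell$th term has modulus $2/\cosh(y-6\ell)$. Apart from the term with $6\ell$ nearest to $y$, these moduli add up to at most $8e^{-3}/(1-e^{-6})<1$. Therefore $|W'-1|<2$, whatever the value of $L$.

I now add two triples with $\eta=(1-W')/2$, which cancel the variation of $W'$. Altogether,
\[
n=3L+6,\qquad \sum_j\chi_j=0,\qquad W=7+2L(1-z).
\]
So $W$ covers the open disc with diameter $(7,7+2L)$, and the angles are smooth functions of $W$. The choice $L=\lfloor\frac72(\kappa-1)\rfloor+1$ gives $(7+2L)/7>\kappa$ and $n<11\kappa$.

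In this case, and with a single triple when $\kappa<2$, the open disc contains a closed disc $\Delta$ with diameter $[X_0,\kappa X_0]$. On a compact neighborhood of $\Delta$ one has $\max_j|\chi_j|<\pi$. For $\varphi$ close enough to $\pi$, this maximum is smaller than $\varphi$, and $W=Z+n(1+\cos\varphi)$ is interior to that neighborhood for all $Z\in\Delta$. The map $Z\mapsto\tau_{\rm lat}$ in \eqref{key} is a hyperbolic isometry, and a linear change of coordinates moves the range of $\tau$ into the image of $\Delta$. For $\kappa=1$ one simply takes $n=1$ and $\chi=0$. This proves the following statement.

\begin{lemma}\label{l:angles}
Let the metric \eqref{metric} have anisotropy $\kappa$. After a constant linear change of coordinates, there are a period $n<11\kappa$, a constant $\varphi\in(0,\pi)$ and smooth angles $\chi_j(t,x)$ such that
\[
\sup|\chi_j|<\varphi,\qquad \av\chi=0,\qquad \av\zeta=\tau,
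\]
with $\zeta_j$ given by \eqref{zeta}. One can take $n=3$ if $\kappa<2$, and $n=1$ if $\kappa=1$.
\end{lemma}

\section{Positive tunnelings for a generic metric}\label{s:main}

Matching the cone is not yet enough. The Bloch states vary in space and time, and their Berry connections produce a gauge field and a mass of order one. The mass is the delicate term. Like $\Omega$, it is odd under time reversal, so it cannot be compensated by a staggered potential in both valleys at once. It is controlled by the moduli $|f_j|$, which the angles leave free.

\subsection{The tunnelings}

Take the angles of Lemma~\ref{l:angles}, set $\vartheta_j=(\varphi-\chi_j)/2$, and define
\begin{equation}
\rho_j=\frac{\im\zeta_j}{\im\tau}=\frac{\sin\vartheta_j\,\sin(\varphi-\vartheta_j)}{\sin\varphi\,\im\tau}>0,\qquad \av\rho=1 .
\end{equation}
The weight $\rho_j$ is the normalized area of the triangle with vertices $0,1,\zeta_j$. I choose
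\begin{equation}
\mathcal J_{0,j}=\frac{v\im\tau}{\sin\vartheta_j},\qquad
\mathcal J_{1,j}=\frac v{\sqrt{\rho_j\rho_{j+1}}},\qquad
\mathcal J_{2,j}=\frac{v\im\tau}{\sin(\varphi-\vartheta_j)},\label{tunnel}
\end{equation}
together with $M=Nm$, $q_{0,j}=0$, and $j$-independent corrections $q_1,q_2$ to be fixed below.

At the constant momentum $K=(\pi+\varphi/2,\varphi)$ one has $f_j=ve^{i\vartheta_j}/\rho_j$, so \eqref{zero} holds. Since $\av\chi=0$, there are periodic phases with $\Theta_{j+1}-\Theta_j=-\chi_j/2$, and $\Theta_0(t,x)$ is still free. Substitution shows that the normalized null vectors are
\begin{equation}
u^b_j=\sqrt{\rho_j}\,e^{i\Theta_j},\qquad u^a_j=i\sqrt{\rho_j}\,e^{i(\Theta_{j+1}+K_1)},
\end{equation}
and that $c=-iv$ in \eqref{current}. I take $S=K\cdot x$ and $U={\rm diag}(u^a,u^b)$, and I call $I_t^+$ the encoding \eqref{encode}. Let me now compute $\mathcal H_{\rm eff}$, writing $\Phi_j=(\Theta_j+\Theta_{j+1})/2$.

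\subsection{The Berry connection is the spin connection}

The diagonal entries of $-iU^\dagger\partial_tU$ are $\av{\rho_j\partial_t\Theta_{j+1}}$ and $\av{\rho_j\partial_t\Theta_j}$. Their mean, $\av{\rho_j\partial_t\Phi_j}$, is a scalar potential. I cancel it by choosing
\begin{equation}
\Theta_0(t,x)=-\int_0^t\av{\rho_j\,\partial_t(\Phi_j-\Theta_0)}\,dt' .\label{theta0}
\end{equation}
This formula is explicit, because $\Phi_j-\Theta_0$ depends only on the angles.

Half the difference of the two entries is the coefficient of $\sigma_3$. Using \eqref{zeta} and $\partial_t\av\chi=0$, it equals
\begin{equation}
\begin{aligned}
-\tfrac14\av{\rho_j\,\partial_t\chi_j}
&=-\frac{\av{(\cos\chi_j-\cos\varphi)\,\partial_t\chi_j}}{8\sin\varphi\,\im\tau}\\
&=-\frac{\partial_t\av{\sin\chi_j}}{8\sin\varphi\,\im\tau}
=\frac{\partial_t\re\tau}{4\im\tau}=\Omega .
\end{aligned}\label{berry}
\end{equation}
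With the area weights, the Berry connection of the rows is therefore exactly the spin connection term of \eqref{dirac}.

\subsection{Cancellation of the gauge field}

For a link ${\bf d}$ of amplitude $w$, let $\gamma=\bar u^awu^b$, with the null vectors taken on its two ends. The Leibniz rule gives
\[
\bar u^a\,\tfrac12\{w,{\bf d}\cdot\nabla\}\,u^b=\tfrac12\{\gamma,{\bf d}\cdot\nabla\}+\tfrac12\gamma\;{\bf d}\cdot\nabla\log(u^b/\bar u^a).
\]
The links $s=0$ do not contribute, since ${\bf d}_0=0$ and $q_{0,j}=0$. For the other links, up to additive constants in the logarithms,
\begin{align*}
s=1:&\quad\gamma=-iv,&&\log(u^b/\bar u^a)=\tfrac12\log(\rho_{j+1}/\rho_j)+2i\Theta_{j+1},\\
s=2:&\quad\gamma=iv\zeta_j,&&\log(u^b/\bar u^a)=2i\Phi_j .
\end{align*}
On averaging over $j$ the term $\log(\rho_{j+1}/\rho_j)$ drops out, and $\av{\Theta_{j+1}}=\av{\Phi_j}$. Adding the contribution of $h'$, the upper right entry of $\mathcal H_{\rm eff}$ is
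\begin{equation}
\mathcal D+v\big[Q-i(q_1-\tau q_2)\big],\qquad Q=\av{\partial_1\Phi_j-\zeta_j\,\partial_2\Phi_j}.\label{offdiag}
\end{equation}
The bracket vanishes for the real corrections
\begin{equation}
q_2=\frac{\re Q}{\im\tau},\qquad q_1=\im Q+q_2\re\tau .\label{q}
\end{equation}
Thus $\mathcal H_{\rm eff}=\mathcal H$, and Lemma~\ref{l:limit} applies.

\subsection{The two valleys}

Let $\mathcal C$ be complex conjugation followed by a change of sign on the $b$ sites. Since the tunnelings are real, $\mathcal C$ maps lattice solutions with staggered potential $-M$ to solutions with potential $M$. In the continuum, $\psi\mapsto\sigma_1\bar\psi$ maps solutions of \eqref{dirac} to solutions. Hence the linear map $I^-_t\psi=\mathcal C\,I^+_t(\sigma_1\bar\psi)$ encodes a Dirac field of mass $-m$ at the point $-K$, with the same error bound.

The summand of $(I_t^+\psi,I_t^-\psi')$ contains the factor $e^{-2i\varphi l}$, and $e^{-2i\varphi}\ne1$. For $\psi,\psi'\in C_c^\infty$, summation by parts in $l$ shows that this scalar product is $O(\eps)$. By \eqref{sample} and density, it tends to zero for all $\psi,\psi'\in H^2$. Collecting the above steps, I obtain the main result.

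\begin{theorem}\label{t:main}
Let \eqref{metric} be a smooth metric of anisotropy $\kappa$, and let $m$ be real and smooth. In the coordinates of Lemma~\ref{l:angles}, Eqs.~\eqref{striped}, \eqref{tunnel} and \eqref{q} define strictly positive nearest-neighbor tunnelings of period $n<11\kappa$, with $n=3$ if $1<\kappa<2$ and $n=1$ if $\kappa=1$. At every $(t,x)$ the Bloch matrix is singular only at the two fixed points $\pm K$. If $\psi^\pm$ solves the Dirac equation \eqref{dirac} with mass $\pm m$, then
\[
\sup_{0\le t\le T}\big\|\mathcal U(t)I^\pm_0\psi^\pm(0)-I^\pm_t\psi^\pm(t)\big\|\le C\eps\,\|\psi^\pm(0)\|_{H^4},
\]
where $C$ depends only on the metric, $m$ and $T$. As $\eps\to0$, the encodings $I_t^\pm$ become isometric and mutually orthogonal.
\end{theorem}

For massless fermions no on-site term is needed. A smooth vector potential, with opposite charges in the two valleys, is included by replacing $Q$ with $Q+A_1-\tau A_2$ in \eqref{q}.

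The theorem also controls the Fermi sea, and hence particle creation by the metric. Let $\hat c_t(F)$ be the Heisenberg annihilation operator of the lattice mode $F$.

\begin{corollary}
Suppose that the metric and the mass are static near $t=0$, and that $\mathcal H(0)$ has no zero mode in $L^2$ for either sign of the mass. Start with the negative-energy states of $H(0)$ filled. Then, as $\eps\to0$, all multi-time correlation functions of the operators $\hat c_t(I_t^\pm\phi)$, $\phi\in H^4$, and of their adjoints converge to those of two independent Dirac fields prepared in their initial vacuum.
\end{corollary}

\begin{proof}
One has $\|\hat c_t(F)\|=\|F\|$. So, for a solution $\psi$, the theorem gives $\hat c_t(I^\pm_t\psi(t))=\hat c_0(I_0^\pm\psi(0))+O(\eps)$ in operator norm. By Wick's theorem, it remains to show that the matrix elements of the initial Fermi projector converge.

Apply the theorem to the metric frozen at $t=0$, whose lattice Hamiltonian is $H(0)$. For $F=I_0^+\phi^++I_0^-\phi^-$ and every $t$, it gives
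\[
(F,e^{-iH(0)t}F)\to\sum_\pm(\phi^\pm,e^{-i\mathcal H_{\pm m}(0)t}\phi^\pm).
\]
By L\'evy's continuity theorem, the spectral measures converge weakly. The limit has no atom at zero, so the weights of $(-\infty,0)$ converge as well. Polarization gives all the matrix elements. \qed
\end{proof}

\section{How many rows are needed}\label{s:lower}

To test the size of the cell, let me consider the rotating shear
\begin{equation}
ds^2=-dt^2+\big|dx^1+i\,dx^2+\lambda e^{i\omega t}(dx^1-i\,dx^2)\big|^2,\qquad 0<\lambda<1,\label{rotating}
\end{equation}
with $T\ge2\pi/\omega$. This is the metric in the plane transverse to a circularly polarized gravitational wave, and it has $\kappa=(1+\lambda)^2/(1-\lambda)^2$. In any time-independent coordinates, $\tau$ runs at each point around a full hyperbolic circle of radius $\frac12\log\kappa$. By Proposition~\ref{p:pin}, the variable $Z=X+iY$ must do the same, with $\varphi$ and $\sum_j\chi_j$ fixed.

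For $n=1$, $Z$ is constant. For $n=2$ the angles are $\beta\pm\delta$ with $\beta$ fixed, so $Z=2e^{i\beta}\cos\delta-2\cos\varphi$ stays on a straight line. Both periods are excluded. This covers all unit cells with fewer than six sites. Indeed, a sublattice of index two contains one of the three shortest lattice vectors, and so it describes, after a rotation, a row modulation of period two.

For general $n$, set
\[
\xi(\chi)=\cos\chi-\cos\varphi,\qquad \Xi(\chi)=\int_0^\chi\xi .
\]
Then $X=\sum_j\xi(\chi_j)\le n\,\xi(0)$ and $Y=\sum_j\Xi(\chi_j)+{\rm const}$. Since $\xi$ is even and decreases on $[0,\varphi]$, one has $0\le\Xi(\varphi)-|\Xi(\chi)|\le\varphi\,\xi(\chi)$. Summing over the rows gives, for some constant $Y_0$,
\begin{equation}
{\rm dist}\big(Y,\;Y_0+2\,\Xi(\varphi)\,\mathbb Z\big)\le\varphi X .\label{wedge}
\end{equation}
Moreover $2\,\Xi(\varphi)\ge\varphi\,\xi(0)$, because this inequality is equivalent to $\tan(\varphi/2)\ge\varphi/2$.

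On the circle, $X$ ranges from some $X_0$ to $\kappa X_0$. Let $\kappa\ge42$. On the arc $X\le2X_0$, the values of $Y$ fill an interval of length $2X_0\sqrt{\kappa-2}>4\pi X_0$. By \eqref{wedge}, this interval is covered by closed intervals of length $4\varphi X_0$ whose centers are spaced by $2\,\Xi(\varphi)$. It is longer than any one of them, so they cannot be disjoint. Hence $4\varphi X_0\ge2\,\Xi(\varphi)\ge\varphi\,\xi(0)$. Combining this with $\kappa X_0\le n\,\xi(0)$ gives $n\ge\kappa/4$. I have thus shown the following.

\begin{theorem}\label{t:lower}
A model of period $n$ that simulates \eqref{rotating} has $n\ge3$, and it has $n\ge\kappa/4$ if $\kappa\ge42$. No unit cell with fewer than six sites simulates \eqref{rotating}, however small $\lambda$ is.
\end{theorem}

\section{Optical metrics and gravitational waves}\label{s:examples}

\subsection{One row}

Take $n=1$, $\chi=0$ and $\varphi=2\pi/3$. Then $\tau=e^{i\pi/3}$, which is the geometry of the undistorted honeycomb lattice, and $Q=0$. The three tunnelings \eqref{tunnel} are all equal to $v$, evaluated at the midpoint of each link. For the metric \eqref{optical}, with the bond length normalized as in \cite{Celi}, one has $v=2J/3$. So every smooth optical metric, even with a time-dependent $J$, is obtained from a single positive function. In the static case this agrees with the gradient expansion of \cite{RW1}.

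The midpoint rule matters here. Evaluating the three tunnelings at their common $a$ site amounts to $q_s=-\frac12{\bf d}_s\cdot\nabla\log v$. By \eqref{offdiag}, this leaves a valley-odd magnetic field proportional to the Laplacian of $\log v$, which does not vanish for Rindler spacetime.

The brickwall lattice is the same graph, so both theorems hold for it unchanged. The choice $\varphi=\pi/2$ gives $\mathcal J_0=\mathcal J_2=\mathcal J_1/\sqrt2$, the ratio found in \cite{Celi} for an isotropic cone.

\subsection{Three rows}

Take $\varphi=5\pi/6$ and a single triple with $|\eta|<1/\sqrt2$. Equation \eqref{triple} then gives $|\chi_j|<5\pi/6$, as required, and \eqref{key} becomes
\begin{equation}
\tau=e^{i\pi/3}+\frac{i\eta}3 .
\end{equation}
This one family covers all metrics with $\kappa\le1.7$. At $\eta=0$ the angles are $\chi_j^0=-2\pi/3,\,0,\,2\pi/3$, and the largest and smallest tunnelings differ by a factor $2+\sqrt3$. For a weak perturbation of the metric,
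\[
\chi_j=\chi_j^0+\tfrac23\im\big(\eta\,e^{-i\chi^0_j}\big)+O(|\eta|^2).
\]
The two polarizations of a gravitational wave are therefore the two quadratures of a period-three modulation of the angles.

\section{Conclusions \& Outlook}

Real and positive nearest-neighbor tunnelings on the honeycomb lattice are enough to simulate Dirac fermions in a generic 2+1 spacetime, with a controlled error. With slowly varying tunnelings the shape of the cone is tied to the position of the Dirac points, and this excludes every metric with shear. A modulation of the rows separates the two, and the area weights then supply the correct spin connection through the identity \eqref{berry}.

Several questions remain open. Theorem~\ref{t:lower} proves the linear growth of the period only for row modulations, and cells extended in both directions might be smaller at large $\kappa$. I have not optimized the constant in the error bound, nor the contrast between the tunnelings, which can become large as $\varphi$ approaches $\pi$. An implementation requires control of individual links, for which a synthetic dimension \cite{Synthetic} along the rows or across them may be convenient. Finally, since the model needs no artificial gauge field, it seems a good starting point for adding interactions, whose continuum limit I have not addressed.

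\end{document}
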